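\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\MM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{The Lefschetz Property for Local Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

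\begin{abstract}
For an Artinian local algebra, the counterpart of the weak Lefschetz property is the equality of
its Dilworth and Rees numbers. In characteristic zero, we show that this equality holds for all
complete intersections of embedding dimension $n$ if and only if $n\leq3$. The counterpart of the
strong Lefschetz property holds for all of them if and only if $n\leq2$. The counterexamples are
quasihomogeneous.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Stanley \cite{S} and Watanabe \cite{W1}, Artinian monomial complete intersections
of characteristic zero have the strong Lefschetz property. Watanabe came to this result through a
problem on local rings. If $(A,\mm)$ is Artinian and $w\in\mm$, then the minimal number of
generators of an ideal of $A$ is at most the length of $A/wA$. The ring is called {\em exact} if
equality holds for some ideal and some $w$, in other words, if its Dilworth number equals its Rees
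number. The weak Lefschetz property implies exactness, and for standard graded complete
intersections of characteristic zero the two conditions are equivalent. There is a similar
counterpart of the strong Lefschetz property, which we call {\em strong exactness} (see Section 2).

It is a long-standing conjecture that all standard graded Artinian complete intersections of
characteristic zero have the weak, and even the strong, Lefschetz property (see \cite{RRR},
\cite{book}). Exactness makes sense without a grading, so the general question reads: Is every
Artinian complete intersection of characteristic zero (strongly) exact?

In the standard graded case, Harima, Migliore, Nagel and Watanabe \cite{HMNW} proved the strong
property in two variables and the weak property in three. Their second result was extended to
certain modules in \cite{FFP} and to squares of linear forms in \cite{M}. In more variables there
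are partial results (see e.g.\ \cite{BMMN}). Dilworth numbers of Gorenstein rings are studied in
\cite{W2} and \cite{Ik}. For nonstandard gradings and for local algebras one finds in \cite{IMM}
versions of the Lefschetz properties which refer to a Hilbert function. These can fail merely
because of the shape of that function, whereas exactness does not involve a Hilbert function.

We determine, for both forms of the question, the embedding dimensions in which the answer is
affirmative. In Section 3 we prove that every Artinian complete intersection of embedding dimension
three is exact. Thus the theorem of \cite{HMNW} needs no grading. In Section 4 we construct
complete intersections of embedding dimension three which are not strongly exact, and complete
intersections of every embedding dimension $n\geq4$ which are not exact. One of the latter is
$$K[y,z,u,t]/\bigl(y^8,\ z^8,\ t^4,\ u^{15}+u^5(2y^7z+y^4z^4+2yz^7)+y^6z^6\bigr).$$
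All these algebras are positively graded, and in three and four variables the ratios of the degrees
of the variables can be taken arbitrarily close to $1$. They are not standard graded, and we do not
decide the standard graded conjecture. They do show that any proof of it beyond the cases of
\cite{HMNW} has to use that the variables have the same degree.

\section{Preparations}

Throughout, $K$ is a field of characteristic zero and $(A,\mm)$ is an Artinian local $K$-algebra
with residue field $K$. We write $A=S/I$, where $S=K[[x_1,\ldots,x_n]]$ and $n=\dim_K\mm/\mm^2$ is
the embedding dimension. The algebra $A$ is a {\em complete intersection} if $I$ is generated by
$n$ elements. It is {\em quasihomogeneous} if $I$ is generated by polynomials that are homogeneous
for some choice of positive degrees of the variables.

A standard graded algebra $A$ has the {\em weak} (resp.\ {\em strong}) {\em Lefschetz property} if
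there is an $l\in A_1$ such that $l^k\colon A_i\to A_{i+k}$ is injective or surjective for all $i$
and for $k=1$ (resp.\ for all $k\geq1$).

For arbitrary $A$ and $k\geq1$ we set
$$d_k(A)=\max_{\fa}\,\dim_K\fa/\mm^k\fa,\qquad r_k(A)=\min_{w\in\mm}\,\dim_KA/w^kA,$$
where $\fa$ runs through the ideals of $A$. Then $d_1(A)$ is the {\em Dilworth number} and $r_1(A)$
is the {\em Rees number} of \cite{W1}. By semicontinuity, the minimum is attained on a nonempty
Zariski-open subset of $\mm$. We say that $A$ is {\em exact} if $d_1(A)=r_1(A)$, and {\em strongly
exact} if $d_k(A)=r_k(A)$ for all $k\geq1$.

Part (a) of the next lemma is Watanabe's inequality \cite{W1}, stated for matrices as in the theory
of the noncommutative rank \cite{FR}. We will use (a) to disprove exactness and (b) to prove it.

\begin{Lemma}
\label{criterion}
Let $k\geq1$.
\begin{enumerate}
\item[(a)] If $\Theta\colon A^s\to A^s$ is a matrix with entries in $\mm^k$, then
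$s\,d_k(A)\leq\dim_K\Coker\Theta$. In particular, $d_k(A)\leq r_k(A)$.
\item[(b)] We have $d_k(A)=r_k(A)$ if and only if there are an element $w\in\mm$ and an ideal $\fa$
with $w^k\fa=\mm^k\fa$ and $(0:w^k)\subseteq\fa$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The kernel and the cokernel of an endomorphism of a finite-dimensional vector space have the same
dimension. Hence every ideal $\fa$ satisfies
$$s\dim_K\fa/\mm^k\fa\leq\dim_K\fa^{\oplus s}/\Theta\fa^{\oplus s}
=\dim_K(\fa^{\oplus s}\cap\ker\Theta)\leq\dim_K\Coker\Theta.$$
This is (a). For $s=1$ and $\Theta=w^k$, the two conditions in (b) say that the two inequalities
are equalities.
\end{proof}

The conditions in (b) mean that multiplication by $w^k$ is injective from $A/\fa$ to $A/\mm^k\fa$
and surjective from $\fa$ to $\mm^k\fa$. The classical Lefschetz properties correspond to the case
that $\fa$ is a power of $\mm$:

\begin{Proposition}
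\label{graded}
If $G=\gr_\mm(A)$ has the weak (resp.\ strong) Lefschetz property, then $A$ is exact (resp.\
strongly exact).
\end{Proposition}
\begin{proof}
Let $w\in\mm$ represent a Lefschetz element $l\in G_1$, and let $i\geq0$ be minimal such that
$l^k\colon G_i\to G_{i+k}$ is surjective. Nakayama's lemma gives $w^k\mm^i=\mm^{i+k}$. Since $l^k$
is injective on $G_j$ for $j<i$, we also have $(0:w^k)\subseteq\mm^i$.
\end{proof}

Every Artinian graded quotient of $K[x,y]$ has the strong Lefschetz property
\cite[Proposition 4.4]{HMNW}. Hence we get:

\begin{Corollary}
\label{two}
If $n\leq2$, then $A$ is strongly exact.
\end{Corollary}

Although we will not need it, let us explain why an exact standard graded complete intersection $A$
has the weak Lefschetz property. Let $j$ be half the socle degree, rounded up. The
Eisenbud--Green--Harris conjecture, proved in characteristic zero in \cite{O}, implies that
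$d_1(A)=\dim_KA_j$ (see \cite{HWW}). If $\dim_KA/wA=\dim_KA_j$, then
$w\colon A/\mm^j\to A/\mm^{j+1}$ must be injective. So the linear part of $w$ is injective on
$A_{j-1}$, and for a Gorenstein algebra this implies the weak Lefschetz property.

In Section 4 we compute $r_k$ by means of the following observation.

\begin{Lemma}
\label{Weierstrass}
Let $(R,\nn)$ be an Artinian local $K$-algebra with residue field $K$, and let $A=R[u]/(f)$, where
$f$ is monic of degree $N\geq2$ and $f\equiv u^N$ modulo $\nn$. Then
$$r_k(A)=\min_{l\in\nn}\,\dim_KA/(u-l)^kA.$$
\end{Lemma}
\begin{proof}
A general $w\in\mm$ lies outside the proper subspace $\nn A+\mm^2$. It is therefore represented by
a polynomial in $u$ whose constant term lies in $\nn$ and whose linear coefficient is a unit. By
the Weierstrass preparation theorem in $R[[u]]$, the element $w$ is a unit multiple of some $u-l$
with $l\in\nn$.
\end{proof}

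We also need two results on the projective plane. A torsion-free sheaf $F$ of rank two on $\PP^2_K$
is {\em semistable} if it has no subsheaf of rank one and degree greater than $c_1(F)/2$. This
condition is preserved by field extensions (see Section 1.6 of \cite{HL}). If the line $L$ has the
equation $w=0$, we denote by $kL$ the curve $w^k=0$. Part (a) below is the theorem of Grauert and
M\"ulich (see Chapter 3 of \cite{HL}), and (b) is Hulek's theorem on jumping lines of the second
kind \cite{H}. Both are usually stated for vector bundles; one applies them to the double dual of
$F$, which agrees with $F$ near a general line.

\begin{Theorem}
\label{GM}
Let $F$ be a semistable torsion-free sheaf of rank two on $\PP^2_K$ and let $L$ be a general line.
\begin{enumerate}
\item[(a)] $F|_L\cong\cO_L(a)\oplus\cO_L(b)$ with $|a-b|\leq1$.
\item[(b)] If $c_1(F)=-1$, then $H^0(F|_{2L})=0$.
\end{enumerate}
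\end{Theorem}

The assumption on the characteristic cannot be dropped from the results of the next section
(compare \cite[Example 2.10]{Wi}).

\begin{Example}
Let $A=K[x,y,z]/(x^2,y^2,z^2)$, where for the moment $\chara(K)=2$. Every $w\in\mm$ satisfies
$w^2=0$, so that $r_1(A)\geq4$. On the other hand, $d_1(A)=3$, as one sees by passing to initial
ideals. Thus $A$ is not exact.
\end{Example}

\section{Complete Intersections in Three Variables}

In embedding dimension three, a general element of $\mm$ and its square behave as well as
Lemma~\ref{criterion} allows:

\begin{Theorem}
\label{three}
Let $A$ be a complete intersection of embedding dimension three. Then $d_k(A)=r_k(A)$ for $k=1,2$.
In particular, $A$ is exact.
\end{Theorem}

In the standard graded case, the proof in \cite{HMNW} uses the syzygy bundle on $\PP^2$. In general
this bundle exists only on the punctured spectrum $U$ of $S=K[[x_1,x_2,x_3]]$. We therefore extend
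it to the blow-up $X$ of the closed point. Let $\Pi\cong\PP^2_K$ be the exceptional divisor, so
that $U=X\setminus\Pi$ and
$$\cO_X(1)=(x_1,x_2,x_3)\cO_X=\cO_X(-\Pi).$$
The ideal $\fa$ of Lemma~\ref{criterion} will come from the cohomology of a well-chosen extension.

\begin{proof}
Let $I=(f_1,f_2,f_3)$, and define a vector bundle $E$ of rank two on $U$ by the exact sequence
$$0\longrightarrow E\longrightarrow\cO_U^3\xrightarrow{(f_1,f_2,f_3)}\cO_U\longrightarrow0.$$
Since $H^0(U,\cO_U)=S$ and $H^1(U,\cO_U)=0$, we have $H^1(U,E)=A$.

By Lemma~\ref{extension} below, $E$ has a reflexive extension $\cE$ to $X$ such that the
torsion-free sheaf $F=\cE|_\Pi$ is either trivial on a general line, or semistable with
$c_1(F)=-1$. Let $w$ be a general linear form in $x_1,x_2,x_3$ and let $L\subset\Pi$ be the line it
defines. A reflexive sheaf on the regular threefold $X$ is locally free outside finitely many
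points, so $\cE$ is locally free along $L$. Fix $k\in\{1,2\}$. We claim that
\begin{equation}
\label{line}
H^0(F(j)|_{kL})=0\ \text{ for } j<0,\qquad H^1(F(j)|_{kL})=0\ \text{ for } j\geq0.
\end{equation}
By Theorem~\ref{GM}(a), the sheaf $F(j)|_{kL}$ has a filtration whose factors are line bundles on
$L$ of degrees between $j-2$ and $j$. The degree $j-2$ occurs only if $k=2$ and $c_1(F)=-1$. So it
remains to consider this case for $j=0$. Here the degrees are $0,-1,-1,-2$. Hence
$\chi(F|_{2L})=0$, and Theorem~\ref{GM}(b) gives $H^1(F|_{2L})=0$.

Now regard $w$ as a section of $\cO_X(1)$ and define $\cG$ by
\begin{equation}
\label{sequence}
0\longrightarrow\cE(-k)\xrightarrow{\ w^k\ }\cE\longrightarrow\cG\longrightarrow0.
\end{equation}
Along $L$, the section $w^k$ and a local equation of $\Pi$ form a regular sequence on $\cE$. Thus
for every $j$ we have an exact sequence
$$0\longrightarrow\cG(j+1)\longrightarrow\cG(j)\longrightarrow F(j)|_{kL}\longrightarrow0.$$
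For $j\geq0$, the map $H^1(X,\cG(j+1))\to H^1(X,\cG(j))$ is surjective by \eqref{line}. For $j<0$,
the map $H^0(X,\cG(j+1))\to H^0(X,\cG(j))$ is bijective. Moreover, $H^1(X,\cG(j))=0$ for $j\gg0$ by
Serre's vanishing theorem, and $H^0(U,\cG)$ is the union of the groups $H^0(X,\cG(j))$ with
$j\leq0$. We conclude that
\begin{equation}
\label{surface}
H^1(X,\cG)=0\qquad\text{and}\qquad H^0(X,\cG)=H^0(U,\cG).
\end{equation}

Let $\fa$ and $\fb$ be the images of $H^1(X,\cE(-k))$ and $H^1(X,\cE)$ in $H^1(U,E)=A$. They are
ideals of $A$. Every element of $(x_1,x_2,x_3)^k$ maps $\cE(-k)$ into $\cE$, so
$\mm^k\fa\subseteq\fb$. By \eqref{sequence} and the first part of \eqref{surface} we have
$\fb=w^k\fa$. Therefore $w^k\fa=\mm^k\fa$.

Finally, $(0:w^k)$ is the image of the connecting map $H^0(U,\cG)\to H^1(U,E)$ of
\eqref{sequence}. By the second part of \eqref{surface}, this map factors through $H^1(X,\cE(-k))$.
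Hence $(0:w^k)\subseteq\fa$, and Lemma~\ref{criterion}(b) applies.
\end{proof}

The lemma used above rests on Langton's elementary modifications \cite{L}. It is a rank two variant
of the optimal extensions of Chen and Sun \cite{CS}.

\begin{Lemma}
\label{extension}
Every vector bundle $E$ of rank two on $U$ has a reflexive extension $\cE$ to $X$ such that
$\cE|_\Pi$ is torsion-free and is either trivial on a general line, or semistable with first Chern
class $-1$.
\end{Lemma}
\begin{proof}
The double dual of any coherent extension is a reflexive extension $\cE$. Since $\cE$ satisfies
Serre's condition $(S_2)$, the sheaf $F=\cE|_\Pi$ is torsion-free. For a general line $L$ write
$F|_L\cong\cO_L(a)\oplus\cO_L(b)$ with $a\geq b$, and choose $\cE$ such that $a-b$ is minimal.

Suppose that $F$ is not semistable. Then there is an exact sequence $0\to N\to F\to Q\to0$, where
$N$ and $Q$ are torsion-free of rank one and $c_1(N)>c_1(Q)$. It splits on a general line, so
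$c_1(N)=a$ and $c_1(Q)=b$. Let $\cE'$ be the kernel of $\cE\to F\to Q$. By the depth lemma, $\cE'$
is again a reflexive extension of $E$. Since $\mathcal{T}\!or_1^{\cO_X}(Q,\cO_\Pi)=Q(1)$,
restriction to $\Pi$ gives an exact sequence
$$0\longrightarrow Q(1)\longrightarrow\cE'|_\Pi\longrightarrow N\longrightarrow0.$$
On a general line, $\cE'$ is therefore an extension of $\cO_L(a)$ by $\cO_L(b+1)$. Both of its
splitting degrees lie between $b+1$ and $a$, which contradicts the choice of $\cE$.

So $F$ is semistable, and $a-b\leq1$ by Theorem~\ref{GM}(a). The sheaf $\cE(-a)$ has the required
properties.
\end{proof}

Note that Theorem~\ref{three} applies to the Milnor algebra of every isolated surface singularity
in three-space. Its proof does not use that $A$ is a cyclic $S$-module. With submodules in place of
ideals, it works for every cokernel of finite length of a map $S^{s+2}\to S^s$, and so it also
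removes the grading from the theorem of \cite{FFP}.

\section{Quasihomogeneous Complete Intersections}

We now show that Theorem~\ref{three} extends neither to exponents $k\geq4$ nor to four variables.
Fix integers $a\geq2$ and $k\geq4$, and set
$$e=2a+k-3,\qquad c=\binom{2a-2}{a-1}.$$
Let $R=K[y,z]/(y^{4a},z^{4a})$, with maximal ideal $\nn$. We define
$$g=c\,y^{4a-1}z+y^{2a}z^{2a}+c\,yz^{4a-1},\qquad f=u^{3e}+u^eg+y^{3a}z^{3a},$$
and
$$A=R[u]/(f),\qquad A'=A[t]/(t^k).$$
These are complete intersections of embedding dimension three and four. They are quasihomogeneous,
with $\deg y=\deg z=\deg t=e$ and $\deg u=2a$.

\begin{Theorem}
\label{counterexample}
We have
\begin{enumerate}
\item[(a)] $r_k(A)=15ka^2-1$ and $d_k(A)\leq15ka^2-2$,
\item[(b)] $r_1(A')=15ka^2-1$ and $d_1(A')\leq15ka^2-2$.
\end{enumerate}
In particular, $A$ is not strongly exact and $A'$ is not exact.
\end{Theorem}
\begin{proof}
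For a binary form $h=\sum_{i=0}^{2a-2}\gamma_i\,y^{2a-2-i}z^i$ we put
$$\Phi(h)=\begin{pmatrix}c\gamma_0&\gamma_{a-1}\\ \gamma_{a-1}&c\gamma_{2a-2}\end{pmatrix}.$$
Let $q=(u-l_1)\cdots(u-l_k)$ with $l_1,\ldots,l_k\in\nn$. Let $h_q$ be the complete symmetric
polynomial of degree $2a-2$ in the linear parts of $l_1,\ldots,l_k$. In Lemma~\ref{length} we will
prove that
$$\dim_KA/qA=15ka^2-\rank\Phi(h_q).$$

(a) Let $q=(u-l)^k$, where $l$ has the linear part $\lambda y+\mu z$. Then $h_q$ is a nonzero
scalar multiple of $(\lambda y+\mu z)^{2a-2}$. By the choice of $c$, the matrix $\Phi(h_q)$ is a
nonzero scalar multiple of
$$\begin{pmatrix}\lambda^{2a-2}&\lambda^{a-1}\mu^{a-1}\\
\lambda^{a-1}\mu^{a-1}&\mu^{2a-2}\end{pmatrix}.$$
Its rank is at most one, with equality if $(\lambda,\mu)\neq(0,0)$. Lemma~\ref{Weierstrass} yields
$r_k(A)=15ka^2-1$.

Now take $q_0=u^{k-2}(u-y)(u-z)$. All coefficients of $h_{q_0}$ are equal to $1$, so
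$\det\Phi(h_{q_0})=c^2-1\neq0$. Since $q_0\in\mm^k$, Lemma~\ref{criterion}(a) gives
$d_k(A)\leq\dim_KA/q_0A=15ka^2-2$.

(b) For $w\in\mm$ we have $A'/(t-w)A'\cong A/w^kA$. Hence $r_1(A')=r_k(A)$ by
Lemma~\ref{Weierstrass}. Let $C$ be the $k\times k$ matrix obtained from the permutation matrix of
a $k$-cycle by replacing its nonzero entries by the $k$ linear factors of $q_0$. Then
$C^k=q_0\,\mathrm{Id}$. The matrix $\Theta=t\,\mathrm{Id}-C$ has its entries in the maximal ideal
of $A'$, and
\begin{equation}
\label{witness}
\Coker\Theta\cong A^k/C^kA^k\cong(A/q_0A)^k.
\end{equation}
By Lemma~\ref{criterion}(a) we obtain $d_1(A')\leq15ka^2-2$.
\end{proof}

The following computation was suggested by Iarrobino's decomposition of the Hilbert function of a
Gorenstein algebra \cite{Ia}. The term $y^{3a}z^{3a}$ of $f$ contributes a rank that does not
depend on $q$, and the term $u^eg$ adds the rank of a $2\times2$ matrix.

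\begin{Lemma}
\label{length}
For $q=(u-l_1)\cdots(u-l_k)$ with $l_i\in\nn$ we have $\dim_KA/qA=15ka^2-\rank\Phi(h_q)$.
\end{Lemma}
\begin{proof}
Let $T=R[u]/(q)$. This is a local algebra, with maximal ideal $\MM$ say. It is free over $R$ with
basis $1,u,\ldots,u^{k-1}$, so $\dim_KT=16ka^2$. We have $A/qA=T/fT$.

Let $\res\colon T\to R$ take the coefficient of $u^{k-1}$. Then $\res(u^j)$ is the complete
symmetric polynomial of degree $j-k+1$ in $l_1,\ldots,l_k$ (zero if $j<k-1$). In particular,
$\res(\MM^j)\subseteq\nn^{j-k+1}$ for $j\geq k-1$. For $p\in T$, let $\tau(p)\in K$ be the
coefficient of $(yz)^{4a-1}$ in $\res(p)$. The pairing $\tau(pp')$ on $T$ is nondegenerate, and
$\tau(\MM^{8a+k-2})=0$. It follows that $\dim_KfT$ is the rank of the symmetric bilinear form
$\beta(p,p')=\tau(fpp')$. We have to show that
$$\rank\beta=ka^2+\rank\Phi(h_q).$$

Write $\beta=\beta_0+\beta_1$, where
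$$\beta_0(p,p')=\tau(y^{3a}z^{3a}pp'),\qquad\beta_1(p,p')=\tau\bigl((u^eg+u^{3e})pp'\bigr).$$
We have $y^{3a}z^{3a}\in\MM^{6a}$ and $u^eg\in\MM^{6a+k-3}$. Since $k\geq4$, we also have
$u^{3e}\in\MM^{6a+k-2}$ and $e\geq2a+1$. Therefore
\begin{equation}
\label{orders}
\beta_0(p,p')=0\ \text{ if } pp'\in\MM^{e+1},\qquad\beta_1(p,p')=0\ \text{ if } pp'\in\MM^{2a+1}.
\end{equation}

The value $\beta_0(p,p')$ is the coefficient of $(yz)^{a-1}$ in $\res(pp')$. Thus $\beta_0$ is
induced by a nondegenerate pairing on $T/\fp$, where $\fp=(y^a,z^a)T$. Let $W_i\subseteq\MM^i$ be
the span of the monomials $y^{i_1}z^{i_2}u^{i_3}$ with $i_1,i_2<a$, $i_3<k$ and $i_1+i_2+i_3=i$,
and let $W=W_0\oplus\cdots\oplus W_e$. Then
$$T=W\oplus\fp,\qquad\dim_KW=ka^2,\qquad\dim_KW_i=\dim_KW_{e-i}.$$
The form $\beta_0$ is nondegenerate on $W$ and vanishes on $W_i\times W_j$ for $i+j>e$. Hence it
pairs $W_i$ perfectly with $W_{e-i}$. By \eqref{orders}, the forms $\beta$ and $\beta_0$ agree on
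$W_i\times W_j$ for $i+j\geq e$. So $\beta$ is nondegenerate on $W$ as well, and
$$\rank\beta=ka^2+\rank(\beta|_{W^\perp}),$$
where $W^\perp$ is the orthogonal complement with respect to $\beta$.

For $p\in\fp$ let $\pi(p)\in W$ be the unique element with $p-\pi(p)\in W^\perp$. Then
$p\mapsto p-\pi(p)$ is an isomorphism from $\fp$ to $W^\perp$. Since $\fp\subseteq\MM^a$, we get
from \eqref{orders} that
$$\beta(\pi(p),W_j)=\beta(p,W_j)=\beta_1(p,W_j)=0\qquad\text{for } j>a.$$
Consequently $\pi(p)$ has no nonzero component in a space $W_i$ with $i<e-a$: the lowest such
component would pair nontrivially with $W_{e-i}$. This shows that $\pi(p)\in\MM^{a+1}$. For
$p,p'\in\fp$ we obtain
$$\beta\bigl(p-\pi(p),\,p'-\pi(p')\bigr)=\beta\bigl(p-\pi(p),\,p'\bigr)
=\beta_1\bigl(p-\pi(p),\,p'\bigr)=\beta_1(p,p').$$
So $\beta|_{W^\perp}$ has the same rank as $\beta_1|_\fp$.

By \eqref{orders}, the form $\beta_1|_\fp$ factors through $\fp/\MM\fp$, which is spanned by $y^a$
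and $z^a$. Let $p,p'\in\{y^a,z^a\}$. Then $\tau(u^{3e}pp')=0$, and
$\res(u^e)\equiv h_q$ modulo $\nn^{2a-1}$. Hence $\beta_1(p,p')$ is the coefficient of
$(yz)^{4a-1}$ in $gpp'h_q$. In $R$ we have
$$gy^{2a}=c\,y^{2a+1}z^{4a-1},\qquad gy^az^a=y^{3a}z^{3a},\qquad gz^{2a}=c\,y^{4a-1}z^{2a+1}.$$
Thus the matrix of $\beta_1$ with respect to $y^a,z^a$ is $\Phi(h_q)$.
\end{proof}

\begin{Example}
For $a=2$ and $k=4$, the algebra $A'$ is the one displayed in the introduction. Each of its ideals
can be generated by $238$ elements, but $\dim_KA'/wA'\geq239$ for every nonunit $w$.

For $k=4$ and arbitrary $a$, the degrees of the variables are $2a$ and $2a+1$, so their ratio tends
to $1$ as $a$ grows. The excluded value $k=3$ would make all degrees equal. In that case $A$ has
the strong Lefschetz property, since it is a standard graded simple extension of a monomial
complete intersection (see \cite{HW}).
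\end{Example}

We can now answer the question of the introduction in every embedding dimension.

\begin{Theorem}
\label{classification}
Let $n\geq1$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] Every Artinian complete intersection of embedding dimension $n$ over $K$ is exact
(resp.\ strongly exact).
\item[(b)] Every quasihomogeneous Artinian complete intersection of embedding dimension $n$ over
$K$ is exact (resp.\ strongly exact).
\item[(c)] $n\leq3$ (resp.\ $n\leq2$).
\end{enumerate}
\end{Theorem}
\begin{proof}
The implication (a) $\Rightarrow$ (b) is trivial, and (c) $\Rightarrow$ (a) follows from
Corollary~\ref{two} and Theorem~\ref{three}.

(b) $\Rightarrow$ (c): In view of Theorem~\ref{counterexample}(a) and Lemma~\ref{criterion}(a), it
suffices to prove the following statement for all $n\geq4$. There are a quasihomogeneous complete
intersection $B$ of embedding dimension $n$ and a $4\times4$ matrix $\Theta$ with entries in its
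maximal ideal such that
$$\dim_K\Coker\Theta<4\,r_1(B).$$
For $n=4$ we take $B=A'$ with $k=4$, and the matrix in \eqref{witness}.

Suppose that $B=K[x_1,\ldots,x_n]/(f_1,\ldots,f_n)$ and $\Theta$ have these properties, with
quasihomogeneous $f_i$. Let $P=K[x_1,\ldots,x_n]/(f_1^2,f_2,\ldots,f_n)$, so that $f_1P\cong B$ as
$P$-modules. Choose $N\geq2$ such that the $N$-th power of the maximal ideal of $P$ is zero, and
set
$$B'=P[v]/(v^N-vf_1).$$
This is a complete intersection of embedding dimension $n+1$. It is quasihomogeneous with
$\deg v=\deg(f_1)/(N-1)$, and the degrees can be rescaled to be integers.

Let $\Psi$ be an $s\times s$ matrix with entries in the maximal ideal of $P$, and let
$\overline\Psi$ be its reduction to $B$. Since $\Psi^N=0$, the cokernel of $v\,\mathrm{Id}-\Psi$ on
$(B')^s$ is $P^s/\Psi(f_1P^s)$. Hence
$$\dim_K\Coker(v\,\mathrm{Id}-\Psi)=s\dim_KB+\dim_K\Coker\overline\Psi.$$
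The case $s=1$ and Lemma~\ref{Weierstrass} give $r_1(B')=\dim_KB+r_1(B)$. If $\Psi$ is a lift of
$\Theta$, it follows that $\dim_K\Coker(v\,\mathrm{Id}-\Psi)<4\,r_1(B')$.
\end{proof}

\end{document}
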